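\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dist}{dist}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\QQbar}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

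\title[A uniform Kawaguchi--Silverman theorem]{A uniform Kawaguchi--Silverman theorem for automorphism groups of hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lesieutre and Satriano proved the Kawaguchi--Silverman conjecture for a single automorphism of a hyper-K\"ahler variety over $\QQbar$. We extend their theorem to the whole automorphism group, with optimal exponents and with constants independent of the automorphism and of the point. Namely, if $P$ and $Q$ are points of bounded degree in the same non-exceptional orbit, then an automorphism of degree $O(h(P)h(Q))$ takes $P$ to $Q$. We deduce a lower bound for canonical heights that is uniform over all automorphisms of positive entropy. We also prove the Kawaguchi--Silverman equality for random products of automorphisms, at every point with Zariski dense orbit.
\end{abstract}

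\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over $\QQbar$, with an ample divisor $H$ and an associated logarithmic Weil height $h\geq1$. The geometric complexity of a dominant rational self-map $f$ is measured by
\[
\deg f=(f^*H\cdot H^{\dim X-1})/H^{\dim X},
\]
and the arithmetic complexity of an orbit by the heights of its points. The corresponding growth rates are the \emph{first dynamical degree} and, when the limit exists, the \emph{arithmetic degree}:
\[
\lambda_1(f)=\lim_{n\to\infty}(\deg f^n)^{1/n},\qquad \alpha_f(P)=\lim_{n\to\infty}h(f^nP)^{1/n}.
\]

\begin{conjecture}[Kawaguchi--Silverman \cite{KS}]\label{conj}
If $P\in X(\QQbar)$ has a well-defined and Zariski dense forward orbit under $f$, then $\alpha_f(P)=\lambda_1(f)$.
\end{conjecture}

From now on $X$ is \emph{hyper-K\"ahler}: it is simply connected, and a symplectic form spans $H^0(X,\Omega_X^2)$. Every surjective endomorphism of $X$ is then an automorphism. Lesieutre and Satriano \cite{LS} proved Conjecture \ref{conj} for these maps, extending work of Silverman \cite{Sil} and Kawaguchi \cite{Kaw} on surfaces. Later developments are surveyed in \cite{Mat}. In particular, Hu and Zhong \cite{HZ} constructed canonical heights for abelian groups of maximal dynamical rank, and Song, Xie and Yang \cite{SXY} showed that the arithmetic degree of a dense orbit of any endomorphism is a ratio of consecutive dynamical degrees.

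These results concern one map or a commutative group, whereas $\Aut(X)$ often contains free groups. Our goal is to compare $h(gP)$ with $\deg g$ for all $g\in\Aut(X)$ at once. Two things can keep $h(gP)$ small. First, $P$ may have a large stabilizer. For a subgroup $\Gamma\subseteq\Aut(X)$ and a point $Q\in\Gamma P$, we therefore put
\[
\delta_\Gamma(P,Q)=\min\{\deg g: g\in\Gamma,\ gP=Q\}.
\]
Second, $P$ may move slowly inside a subvariety on which an algebraic group acts. For example, translation by a section of an elliptic K3 surface acts on a nodal fiber through $\mathbb G_m$.

\begin{definition}
A point $P\in X(\QQbar)$ is \emph{$\Gamma$-exceptional} if there are $g\in\Gamma$ and a $g$-invariant closed subset $F\ni P$ such that $g|_F$ lies in the identity component $\Aut^0(F)$, the $g$-orbit of $P$ is infinite, and $h(g^nP)=O(n)$.
\end{definition}

The exceptional points form a $\Gamma$-invariant set. Since $\Aut^0(X)$ is trivial, $F$ is always a proper subset of $X$. Our main theorem says that there is no third obstruction. Degrees of points are taken with respect to a fixed model of $X$ over a number field.

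\begin{theorem}\label{thm:main}
Let $X$ be a hyper-K\"ahler variety over $\QQbar$. Let $\Gamma$ be $\Aut(X)$, or more generally a geometrically finite subgroup of it (Definition \ref{def:gf}). For every $d\geq1$ there is a constant $C$ with the following property. If $P\in X(\QQbar)$ has degree at most $d$ and is not $\Gamma$-exceptional, then every $Q\in\Gamma P$ satisfies
\[
\frac{\delta_\Gamma(P,Q)}{C\,h(P)}\ \leq\ h(Q)\ \leq\ C\,h(P)\,\delta_\Gamma(P,Q).
\]
\end{theorem}

The theorem of \cite{LS} is the case of a cyclic group. Indeed, if $\lambda_1(f)>1$, then $\langle f\rangle$ is geometrically finite. A point with dense orbit has trivial stabilizer in this group and is not exceptional for it, so $h(f^nP)$ is comparable to $\deg f^n$. For the full group we obtain a necessary and sufficient condition, which can be tested on one automorphism at a time.

\begin{corollary}\label{cor:free}
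For $P\in X(\QQbar)$ of degree at most $d$, the following are equivalent:
\begin{enumerate}
\item $h(gP)/\deg g$ is bounded below by a positive constant as $g$ ranges over $\Aut(X)$;
\item no automorphism $g$ of infinite order satisfies $h(g^nP)=O(n)$;
\item $P$ has finite stabilizer and is not $\Aut(X)$-exceptional.
\end{enumerate}
When they hold, $\deg g\leq C\,h(P)\,h(gP)$ for all $g\in\Aut(X)$, where $C$ depends only on $(X,H,h)$ and $d$.
\end{corollary}

Neither exponent on the right can be lowered: for $P=f^{-m}P_0$ and $g=f^{m+n}$ with $\lambda_1(f)>1$, both sides have order $\lambda_1(f)^{m+n}$. The points satisfying these conditions are Zariski dense (Proposition \ref{prop:many}).

Recall from \cite{LS} that an automorphism $f$ with $\lambda=\lambda_1(f)>1$ has nef classes $\nu_\pm$ with $f^*\nu_\pm=\lambda^{\pm1}\nu_\pm$, and canonical heights $\widehat h_f^\pm(P)=\lim\lambda^{-n}h_{\nu_\pm}(f^{\pm n}P)$. The proof in \cite{LS} rests on the positivity of these heights. We get a lower bound that does not depend on $f$.

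\begin{corollary}\label{cor:can}
Normalize $\nu_+$ and $\nu_-$ so that their Beauville--Bogomolov--Fujiki pairing is $1$. For every $d$ there is $c>0$ such that
\[
\widehat h_f^+(P)\,\widehat h_f^-(P)\geq c
\]
for all $f\in\Aut(X)$ with $\lambda_1(f)>1$, and all $P$ of degree at most $d$ satisfying the conditions of Corollary \ref{cor:free}.
\end{corollary}

For random products, Zariski density is the only hypothesis needed on $P$. Let $\mu$ be a probability measure on $\Aut(X)$ with $\sum_f\mu(f)\log\deg f<\infty$. Let $f_1,f_2,\dots$ be independent with law $\mu$, and put $g_n=f_n\circ\dots\circ f_1$. By Kingman's theorem, $(\deg g_n)^{1/n}$ converges almost surely to a constant $\lambda_1(\mu)$.

\begin{theorem}\label{thm:random}
Suppose that $P\in X(\QQbar)$ has Zariski dense orbit under the group generated by the support of $\mu$. Then almost surely
\[
\lim_{n\to\infty}h(g_nP)^{1/n}=\lambda_1(\mu).
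\]
If $\lambda_1(\mu)>1$, then almost surely $h(g_nP)/\deg g_n$ stays between two positive constants.
\end{theorem}

Taking $\mu$ to be a Dirac mass again gives the theorem of \cite{LS}.

The closest earlier work on non-commutative groups is that of Filip and Tosatti \cite{FT}. For K3 surfaces of Picard rank at least $3$ without $(-2)$-curves, they construct canonical heights on the boundary of the ample cone. They show that the height in an irrational direction vanishes exactly when the orbit along the corresponding geodesic is finite. We take from them the idea of cutting a geodesic into bounded pieces and cusp excursions, with a separate estimate for parabolic elements. To reach Theorem \ref{thm:main} we also need uniform lower bounds in the cusps, including on singular fibers, and we must handle geodesics that run along faces of the nef cone. Heights for large groups of surface automorphisms were also studied by Baragar \cite{Bar} and by Cantat and Dujardin \cite{CD}, and random arithmetic degrees on projective space by Hindes \cite{Hin}.

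\begin{remark}[The use of the SYZ conjecture]
When $\Gamma$ has parabolic elements, and in Theorem \ref{thm:random}, we use that integral isotropic nef classes are semi-ample. For all known deformation types this is due to a series of authors; see \cite{Mats,MO,MR}. For arbitrary $X$ it is the main theorem of the recent preprint \cite{SYZ}. It enters only through Lemma \ref{lem:par}.
\end{remark}

\begin{remark}[What is not proved]
We do not prove Conjecture \ref{conj} for birational self-maps of $X$. For these, functoriality of heights acquires an error term coming from the indeterminacy locus, which we cannot control. Our proof also gives no explicit dependence of $C$ on $d$.
\end{remark}

\section{Hyperbolic geometry of the nef cone}

We write $A\ll B$ for $A\leq CB$, and $A\asymp B$ for $A\ll B\ll A$. Unless we say otherwise, constants depend only on $X,H,h,\Gamma,d$ and on auxiliary choices made once and for all.

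We have $\Pic(X)=N^1(X)$. Let $(\ ,\ )$ be the Beauville--Bogomolov--Fujiki form on $N^1(X)_\RR$, scaled so that $(H,H)=1$. It is rational, $\Aut(X)$-invariant, and of signature $(1,\rho(X)-1)$. By the Fujiki relation, nef classes of positive square are big, and $\deg g=(g^*H,H)$. On the hyperbolic space
\[
\HH=\{a:(a,a)=1,\ (a,H)>0\}
\]
we have $\cosh\dist(a,b)=(a,b)$. Hence
\[
\deg g=\deg g^{-1}\asymp e^{\dist(H,g^*H)}\asymp\|g^*\|,\qquad \deg(gg')\ll\deg g\,\deg g',
\]
where $\|\cdot\|$ comes from a fixed norm on $N^1(X)_\RR$. Put $g_*=(g^{-1})^*$.

The stabilizer of $H$ is finite, so there are only finitely many automorphisms of bounded degree. An automorphism $g$ of infinite order is therefore parabolic or loxodromic on $\HH$, and $\deg g^n$ grows at least quadratically. We use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item Near every class of positive square, $\Nef(X)$ is locally rational polyhedral. Integral nef classes of positive square are semi-ample.
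\item There is a rational polyhedral cone $\Pi\subseteq\Nef(X)$ whose $\Aut(X)$-translates cover the convex hull of the rational nef classes.
\item Nonzero integral nef classes of square zero are semi-ample.
\item Let $\pi\colon X\to B$ be a surjective morphism with connected fibers onto a normal projective variety. If $g\in\Aut(X)$ descends to an automorphism of $B$ preserving an ample line bundle, then that automorphism has finite order.
\end{enumerate}
\end{theorem}

Part (1) comes from the cone and basepoint-free theorems; see \cite{Kawamata}. Part (2) is the Morrison--Kawamata cone conjecture, proved in \cite{AV1,AV2} for $b_2\geq5$ and in \cite{Og} for Picard rank two. Part (3) was discussed above, and (4) is a theorem of Lo Bianco \cite{LB}.

Choose a basis of $N^1(X)_\QQ$ containing $H$ and a Weil height for each member. Extending linearly gives a \emph{linear} family $D\mapsto h_D$ of Weil heights with $h_H=h$. It satisfies $|h_D|\ll\|D\|h$. We put $h_D^+=\max(h_D,1)$.

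\begin{lemma}\label{lem:pos}
Let $S$ be a compact set of nef classes of positive square. There are $c,C>0$ and a proper closed subset $Z\subset X$ such that, for all $a\in S$, we have $h_a\geq-C$ everywhere and $h_a\geq ch-C$ outside $Z$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}(1), there are finitely many big semi-ample classes $A_i$ such that each $a\in S$ equals $\sum c_iA_i$ with $c_i\geq0$ and $\sum c_i\asymp1$. Both inequalities hold for each $A_i$.
\end{proof}

We use geometrical finiteness in the following form; compare \cite{Bow}.

\begin{definition}\label{def:gf}
A subgroup $\Gamma\subseteq\Aut(X)$ is \emph{geometrically finite} if there are a $\Gamma$-invariant closed convex set $\cC\subseteq\Nef(X)\cap\HH$ containing $H$, and a finite union $\cE$ of $\Gamma$-orbits of primitive integral isotropic nef classes, such that for every $\eta>0$ the group $\Gamma$ acts cocompactly on
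\[
\cC_\eta=\{a\in\cC:(a,E)\geq\eta\text{ for all }E\in\cE\}.
\]
\end{definition}

The case of $\Aut(X)$ in the next lemma is known \cite{Kik}.

\begin{lemma}\label{lem:gf}
Subgroups of finite index in $\Aut(X)$ are geometrically finite. So are groups containing $\langle f\rangle$ with finite index, where $\lambda_1(f)>1$.
\end{lemma}

\begin{proof}
For $\Aut(X)$, take $\cC=\Nef(X)\cap\HH$, and let $\cE$ consist of all primitive integral isotropic nef classes. By Theorem \ref{thm:known}(1) and (2), translates of $\Pi$ cover $\cC$ and $\cE$. An isotropic class in $\Pi$ spans an extremal ray, so $\cE$ is a finite union of orbits.

Write $a\in\Pi\cap\cC_\eta$ as $\sum c_iA_i$, where the $A_i$ are the primitive generators of $\Pi$ and $c_i\geq0$. Then $1=(a,a)\geq c_i(a,A_i)$. The last term is at least $c_i^2(A_i,A_i)$, and is at least $c_i\eta$ if $A_i$ is isotropic. So the $c_i$ are bounded, and $\Pi\cap\cC_\eta$ is compact. The same $\cC$ and $\cE$ work for subgroups of finite index.

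In the second case the group preserves the axis $\ell$ of $f$. Take $\cE=\varnothing$, and let $\cC$ be the set of nef $a\in\HH$ with $\dist(a,\ell)\leq\dist(H,\ell)$.
\end{proof}

Fix a geometrically finite group $\Gamma$ and representatives $E_1,\dots,E_p$ of its orbits in $\cE$. Write $\Gamma_E$ for the stabilizer of $E$, and $\delta$ for $\delta_\Gamma$.

For distinct $E,E'\in\cE$, the numbers $(E,E')$ and $(H,E)$ are positive rationals with bounded denominators, and $(E,E')\leq2(a,E)(a,E')$ for all $a\in\HH$. We may therefore fix $\eta$ so small that $H\in\cC_\eta$ and the closed horoballs $\{a:(a,E)\leq\eta\}$, $E\in\cE$, are pairwise disjoint. We call the points of $\cC_\eta$ \emph{thick}.

Choose a compact set $K\subseteq\cC_\eta$ containing $H$ whose translates cover $\cC_\eta$. A \emph{chart} at a thick point $a$ is an element $k\in\Gamma$ with $k_*a\in K$. If $k,k'$ are charts at $a,a'$, then
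\begin{equation}\label{eq:chart}
\deg(k'k^{-1})=(k'^*H,k^*H)\asymp e^{\dist(a,a')}.
\end{equation}

\begin{lemma}\label{lem:charts}
The set $K$ can be chosen so that the following holds. If $a,a'\in\cC$ and $(a,E)=(a',E)=\eta$ for some $E\in\cE$, then there are charts $k,k'$ at $a,a'$ with $k_*E=k'_*E\in\{E_1,\dots,E_p\}$.
\end{lemma}

\begin{proof}
It suffices to show that $\Gamma_{E_i}$ acts cocompactly on $\{a\in\cC:(a,E_i)=\eta\}$, since we can then enlarge $K$. Such a point $a$ is thick; let $k$ be a chart at it. The integral nef class $E'=k_*E_i$ pairs to $\eta$ with a point of $K$, so it lies in a finite set. For each possible $E'$, fix $s\in\Gamma$ with $s_*E'=E_i$. Then $sk\in\Gamma_{E_i}$ moves $a$ into $s_*K$.
\end{proof}

For a geodesic $\gamma$ in $\cC$, always parametrized by arc length, we call $t$ a \emph{thick time} if $\gamma(t)$ is thick. An \emph{excursion} is a maximal interval of times that are not thick. If $\gamma$ is a segment with thick endpoints, each excursion stays in one horoball, and Lemma \ref{lem:charts} applies to its two ends.

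\section{Uniform functoriality of heights}

For $g\in\Gamma$ and $D\in N^1(X)_\RR$, set
\[
\epsilon(g,D)=\sup_{y\in X(\QQbar)}|h_D(gy)-h_{g^*D}(y)|.
\]
This is finite, it is a seminorm in $D$, and
\begin{equation}\label{eq:cocycle}
\epsilon(s_n\cdots s_1,D)\leq\sum_{i=1}^n\epsilon\bigl(s_i,(s_n\cdots s_{i+1})^*D\bigr).
\end{equation}
We will show that $\epsilon(g,H)\ll\deg g$, beginning with the parabolic elements.

Fix $E\in\{E_1,\dots,E_p\}$. The group $\Gamma_E$ acts on the definite lattice $E^\perp/E$ through a finite group. The elements acting trivially on this lattice are Eichler transvections. So $\Gamma_E$ has a subgroup $T\cong\ZZ^r$ of finite index, with a discrete embedding $\sigma\mapsto u_\sigma$ into $E^\perp\cap H^\perp$, such that
\begin{equation}\label{eq:eichler}
\sigma^*D=D+(D,E)u_\sigma-(D,u_\sigma)E+\tfrac12|\sigma|^2(D,E)E,\qquad |\sigma|^2=-(u_\sigma,u_\sigma).
\end{equation}
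In particular $\deg\sigma\asymp1+|\sigma|^2$, and $|\sigma|$ is comparable to the word length of $\sigma$ in $T$.

\begin{lemma}\label{lem:par}
Suppose that $r>0$. After replacing $T$ by a subgroup of finite index, $T$ preserves each fiber of the fibration $\pi\colon X\to B$ defined by $E$. Moreover, for $\sigma\in T$ and $y\in X(\QQbar)$:
\begin{enumerate}
\item $h_E(\sigma y)=h_E(y)+O(1)$;
\item $\epsilon(\sigma,D)\ll\|D\|\deg\sigma$ for all $D$;
\item $|h_D(\sigma y)-h_D(y)|\ll(1+|\sigma|)\|D\|\,h_E^+(y)$ for all $D\in E^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{thm:known}(3) and (4). Changing the linear family of heights changes $h_D$ by $O(\|D\|)$, which affects none of the three estimates. So we may assume that $h_E$ is pulled back from $B$. It is then exactly $T$-invariant, which gives (1).

For $s$ in a fixed finite symmetric generating set of $T$, we now have $\epsilon(s,E)=0$. Thus $\epsilon(s,D)$ is bounded by a constant times the norm of $D$ modulo $\RR E$. Write $\sigma=s_n\cdots s_1$ with $n\ll|\sigma|$. By \eqref{eq:eichler}, each class $(s_n\cdots s_{i+1})^*D$ has norm $O((1+n)\|D\|)$ modulo $\RR E$. So \eqref{eq:cocycle} gives (2).

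If $D\in E^\perp$, then $h_D(sz)-h_D(z)=-(D,u_s)h_E(z)+O(\|D\|)$ for each generator $s$. Summing along the same word gives (3).
\end{proof}

\begin{proposition}\label{prop:func}
The group $\Gamma$ is finitely generated, and
\[
|h(gy)-h_{g^*H}(y)|\ll\deg g\qquad\text{for all }g\in\Gamma,\ y\in X(\QQbar).
\]
In particular, $h(gy)\ll h(y)\deg g$.
\end{proposition}

\begin{proof}
We may ignore the finitely many $g$ that fix $H$. Let $\gamma\colon[0,L]\to\cC$ be the geodesic from $H$ to $g^*H$. Put $t_0=0$, and let $t_i$ be the first thick time that is at least $\min(t_{i-1}+1,L)$. Stop when $t_n=L$. Then $t_{i-1}\geq i-1$ for $1\leq i\leq n$. Choose charts $k_i$ at $\gamma(t_i)$ with $k_0=1$ and $k_n=g$, and put $s_i=k_ik_{i-1}^{-1}$. Then $g=s_n\cdots s_1$.

If $t_i\leq t_{i-1}+1$, then $s_i$ lies in a fixed finite set by \eqref{eq:chart}. Otherwise $t_i$ ends an excursion that began in $[t_{i-1},t_{i-1}+1]$. By Lemma \ref{lem:charts} and \eqref{eq:chart}, we then have $s_i=\rho\sigma\rho'$, where $\rho,\rho'$ lie in a fixed finite set and $\sigma$ lies in one of the $p$ groups $T$. This proves finite generation.

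In both cases, Lemma \ref{lem:par}(2) and \eqref{eq:cocycle} give $\epsilon(s_i,D)\ll\|D\|\deg s_i$. Using \eqref{eq:cocycle} and \eqref{eq:chart} once more,
\[
\epsilon(g,H)\ll\sum_{i=1}^n\deg s_i\,\deg(gk_i^{-1})\ll\sum_{i=1}^ne^{t_i-t_{i-1}}e^{L-t_i}\ll e^L\ll\deg g.\qedhere
\]
\end{proof}

Since $\Gamma$ is finitely generated, all of its elements are defined over one number field $K_0$. Let
\[
X_d=\{y\in X(\QQbar):[K_0(y):K_0]\leq d\}.
\]
This set is $\Gamma$-invariant and contains the points of degree at most $d$.

\begin{proposition}\label{prop:many}
Let $Y\subset X$ be an irreducible curve having positive degree on every nonzero nef class, such as a complete intersection of ample divisors. Then for all $P\in Y(\QQbar)$ of sufficiently large height and all $g\in\Aut(X)$, we have $h(gP)\asymp h(P)\deg g$, with constants depending on $Y$.
\end{proposition}

\begin{proof}
As $h(P)\to\infty$ on $Y$, the linear form $D\mapsto h_D(P)/h(P)$ converges to $D\mapsto(D\cdot Y)/(H\cdot Y)$. Hence $h_D(P)\gg\|D\|h(P)$ for all nef $D$ once $h(P)$ is large. Take $D=g^*H$ and apply Proposition \ref{prop:func} to $\Aut(X)$.
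\end{proof}

\section{Lower bounds for heights in an orbit: Theorem \ref{thm:main}}

The lower bound is proved by following the geodesic from $H$ to $g^*H$. If $h(P)h(gP)$ is much smaller than $\deg g$, then the intermediate points of the orbit have bounded height, for suitable nef classes, along a long stretch of this geodesic. We show first that such a stretch contains no long excursion, and then that it is short. In this section, exceptional means $\Gamma$-exceptional. The hypothesis on $P$ is used only through the following lemma.

\begin{lemma}\label{lem:fix}
Let $\Lambda\subseteq\Gamma$ be a subgroup preserving a closed subset $F\subseteq X$. Suppose that for each $g\in\Lambda$, the classes $g^*H$ and $H$ are numerically equivalent on $F$, and $h(g^ny)=O(n)$ for each $y\in F(\QQbar)$. Then some subgroup of finite index in $\Lambda$ fixes every non-exceptional point of $F$.
\end{lemma}

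\begin{proof}
The graphs of the maps $g|_F$ all have the same Hilbert polynomial. So the Zariski closure $G$ of the image of $\Lambda$ in $\Aut(F)$ is an algebraic group of finite type, and each $g|_F$ has a power in $\Aut^0(F)$. It follows that a non-exceptional point $y\in F$ is periodic under every $g\in\Lambda$.

Let $G_1\subseteq G$ be generated by the identity components of the Zariski closures of the groups $\langle g|_F\rangle$, $g\in\Lambda$. It is a closed normal subgroup, and it fixes $y$. The image of $\Lambda$ in $G/G_1$ is a torsion group whose elements are rational over a single number field. Such a group is finite: Chevalley's structure theorem reduces this to linear groups and abelian varieties, where it follows from the theorems of Schur and Mordell--Weil. The kernel of $\Lambda\to G/G_1$ is the required subgroup.
\end{proof}

\subsection{Excursions into a cusp}

Fix $E\in\{E_1,\dots,E_p\}$, with $T\cong\ZZ^r$ as above. For $\sigma\in T$ and $z\in X(\QQbar)$, consider the second difference
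\[
\Delta_z(\sigma)=h(\sigma z)+h(\sigma^{-1}z)-2h(z).
\]

\begin{lemma}\label{lem:second}
Suppose that $r>0$. There are $c,C>0$ and finitely many finite-index subgroups $T_0\times T_1\subseteq T$ with the following property. For each non-exceptional $y\in X_d$, one of these subgroups has $T_0$ fixing $y$, and
\[
\Delta_z(\sigma)\geq(c|\sigma|^2-C|\sigma|)\,h_E^+(y)\qquad\text{for all }\sigma\in T_1,\ z\in T_1y.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:eichler}, $\sigma^*H+\sigma_*H-2H=(H,E)|\sigma|^2E$. So Lemma \ref{lem:par} gives
\[
\Delta_z(\sigma)=(H,E)|\sigma|^2h_E(y)+O(|\sigma|^2)\qquad(z\in Ty).
\]
If $h_E(y)$ exceeds a suitable constant, we may take $T_0=1$ and $T_1=T$. By Northcott's theorem on $B$, the remaining $y\in X_d$ lie in finitely many fibers of $\pi$. It therefore suffices to treat the points of one irreducible component $F$ of one fiber. On $F$ the function $h_E^+$ is bounded. Constants may now depend on $F$.

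For a curve $Y\subseteq F$, formula \eqref{eq:eichler} gives
\[
(\sigma^n)^*H\cdot Y=H\cdot Y+n(H,E)(u_\sigma\cdot Y).
\]
This is positive for all $n\in\ZZ$, so $u_\sigma\cdot Y=0$. Thus $\sigma^*H$ and $H$ are numerically equivalent on $F$. Let $V$ be the normalization of $F$. As in Lemma \ref{lem:fix}, some finite-index subgroup $T'\subseteq T$ preserves $F$ and acts on $V$ through a connected algebraic group $G$.

Since $V$ is normal, $\Pic^0(V)$ is an abelian variety, dual to the target of the Albanese morphism $\alb\colon V\to\Alb(V)$. An element $\sigma\in G$ acts trivially on $\Pic^0(V)$, and acts on $\Alb(V)$ as translation by some $v_\sigma$. Put $M_\sigma=\sigma^*(H|_V)-H|_V$. Then $\sigma\mapsto(M_\sigma,v_\sigma)$ is a homomorphism from $G$ onto an abelian subvariety $A\subseteq\Pic^0(V)\times\Alb(V)$. Let $\langle\ ,\ \rangle$ be the N\'eron--Tate pairing, and put $\beta(\sigma)=\langle M_\sigma,v_\sigma\rangle$.

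For each fixed $s\in G(\QQbar)$ we have, uniformly in $z\in V(\QQbar)$,
\[
h(sz)=h(z)+\langle M_s,\alb z\rangle+O(1).
\]
If $\sigma=s_n\cdots s_1$ is a word in a fixed finite subset of $G(\QQbar)$, it follows that
\begin{align*}
h(\sigma z)-h(z)&=\langle M_\sigma,\alb z\rangle+\sum_{j<i}\langle M_{s_i},v_{s_j}\rangle+O(n),\\
h(\sigma^{-1}z)-h(z)&=-\langle M_\sigma,\alb z\rangle+\sum_{j>i}\langle M_{s_i},v_{s_j}\rangle+O(n).
\end{align*}
Adding these gives
\begin{equation}\label{eq:beta}
\Delta_z(\sigma)=\beta(\sigma)+O(n),
\end{equation}
uniformly in $z$. Apply this to the powers of a single element. Since $\Delta_z\geq-2h(z)$, we find that $\beta\geq0$ on $G(\QQbar)$.

Now $\beta$ is the canonical height of the restriction to $A$ of the Poincar\'e bundle, which is symmetric. As $\beta\geq0$, this restriction is nef. Up to a positive multiple it is therefore pulled back from a symmetric ample bundle on a quotient $A'$ of $A$. The canonical height of that bundle is positive definite on $A'(\QQbar)\otimes\RR$. Let $T_0'$ be the kernel of $T'\to A'(\QQbar)\otimes\QQ$, and write $T'=T_0'\times T_1$. Then $\beta(\sigma)\gg|\sigma|^2$ on $T_1$, and \eqref{eq:beta} gives the required inequality.

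For $\sigma\in T_0'$, equation \eqref{eq:beta} gives $h(\sigma^nz)\leq2h(z)+O(n)$. So Lemma \ref{lem:fix} provides a finite-index subgroup $T_0\subseteq T_0'$ fixing all non-exceptional points of $F$.
\end{proof}

\begin{proposition}\label{prop:cusp}
Let $y\in X_d$ be non-exceptional, let $\tau\in\Gamma_E$, and let $a,a'\in K$ satisfy $(a,E)=(a',E)=\eta$. Then
\[
\delta(y,\tau y)\ll h_a^+(y)+h_{a'}^+(\tau y).
\]
\end{proposition}

\begin{proof}
If $r=0$, then $\Gamma_E$ is finite and the claim is trivial. Otherwise choose $T_0\times T_1$ for $y$ as in Lemma \ref{lem:second}. Write $\tau=\rho\sigma^2\sigma_0$, where $\sigma_0\in T_0$, $\sigma\in T_1$, and $\rho$ lies in a fixed finite subset of $\Gamma_E$. Then $\tau y=\rho\sigma^2y$, so $\delta(y,\tau y)\ll1+|\sigma|^2$.

Put $z=\sigma y$, $a''=\rho^*a'$ and $\kappa=\eta/(H,E)$. The classes $a-\kappa H$ and $a''-\kappa H$ are bounded and lie in $E^\perp$. By Lemma \ref{lem:par}(3),
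\[
h_a(\sigma^{-1}z)+h_{a''}(\sigma z)=h_a(z)+h_{a''}(z)+\kappa\Delta_z(\sigma)+O\bigl((1+|\sigma|)h_E^+(y)\bigr).
\]
The left side is $h_a(y)+h_{a'}(\tau y)+O(1)$. The first two terms on the right are bounded below by Lemma \ref{lem:pos}. Lemma \ref{lem:second} now gives constants $c',C'>0$ with
\[
h_a(y)+h_{a'}(\tau y)\geq\bigl(c'|\sigma|^2-C'(1+|\sigma|)\bigr)h_E^+(y).
\]
Hence $1+|\sigma|^2\ll h_a^+(y)+h_{a'}^+(\tau y)$.
\end{proof}

\subsection{Geodesics along which the height is bounded}

If $K$ consisted of ample classes, the next proposition would follow at once from Northcott's theorem. In general a geodesic can stay close to the boundary of the nef cone, and we apply Northcott's theorem on a suitable birational contraction.

\begin{proposition}\label{prop:thick}
Fix $R\geq1$. There is a bound on the length of a geodesic segment $\gamma\colon I\to\cC$ for which some non-exceptional $P\in X_d$ satisfies the following conditions:
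\begin{enumerate}
\item[(a)] every subinterval of $I$ of length $R$ contains a thick time;
\item[(b)] $h_{k_*\gamma(t)}(kP)\leq R$ whenever $t$ is thick and $k$ is a chart at $\gamma(t)$;
\item[(c)] $e^{|t-t'|}\leq R\,\delta(kP,k'P)$ whenever $t,t'$ are thick and $k,k'$ are charts at $\gamma(t),\gamma(t')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose not. Call a complete geodesic $\gamma\colon\RR\to\cC$ \emph{bad} if it is a locally uniform limit of segments $\gamma_n$ whose domains exhaust $\RR$ and which satisfy (a)--(c) with some points $P_n$. The conditions are preserved by shifts of time and by $(\gamma,P)\mapsto(s_*\gamma,sP)$ for $s\in\Gamma$. So by (a) and the compactness of $K$, bad geodesics exist. The set of bad geodesics is stable under $\Gamma$, under shifts of time, and under locally uniform limits.

All points of a complete geodesic in $\cC$ lie in the relative interior of the same face of $\Nef(X)$. Choose a bad geodesic $\gamma=\lim\gamma_n$ for which this face $\Phi$ has the smallest possible dimension.

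For each $j\geq1$ and all large $n$, choose a thick time $t_{n,j}\in[2jR,(2j+1)R]$ of $\gamma_n$, and a chart at $\gamma_n(t_{n,j})$. For fixed $j$ these charts have bounded degree. By a diagonal argument, we may assume that $t_{n,j}\to t_j$ and that the chart is an element $k_j$ independent of $n$ for large $n$.

Only finitely many faces meet $K$, by Theorem \ref{thm:known}(1). So along an infinite set $J$ of indices, $k_{j*}\Phi$ is a fixed face $\Psi$, and the geodesics $t\mapsto k_{j*}\gamma(t_j+t)$ converge. Their limit is a bad geodesic contained in $\Psi$. By the minimality of $\dim\Phi$, the class
\[
a=\lim_{j\in J}k_{j*}\gamma(t_j)
\]
lies in the relative interior of $\Psi$.

The span $W$ of $\Psi$ is rational. Choose an integral class $A$ in the relative interior of $\Psi$. It is big and semi-ample; let $\varphi\colon X\to X'$ be the associated contraction. For small $c>0$, the class $a-cA$ has positive square and lies in the relative interior of $\Psi$. The nef cone is locally polyhedral with the same tangent cone at $a$ and at $a-cA$. Hence $b-cA$ is nef for every nef $b$ near $a$, and Lemma \ref{lem:pos} gives $h_b\geq c\,h_A-C$ for all such $b$.

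By (b), we get $h_A(k_jP_n)\leq(R+C)/c$ whenever $j\in J$ is large and $n$ is large in terms of $j$. By Northcott's theorem on $X'$, all these points $k_jP_n$ lie in finitely many fibers $F_1,\dots,F_m$ of $\varphi$.

A curve is contracted by $\varphi$ exactly when it has degree zero on all of $W$. So an automorphism preserving $\Psi$ permutes the fibers of $\varphi$. Let $\Lambda_l\subseteq\Gamma$ be the group preserving both $\Psi$ and $F_l$. Since $W^\perp$ is rational and negative definite, a finite-index subgroup of $\Lambda_l$ acts trivially on it. Each $g$ in this subgroup satisfies $g^*H-H\in W$.

Now $W$ is spanned by semi-ample classes whose contractions send the connected set $F_l$ to a point. So $g^*H-H$ is numerically trivial on $F_l$, and $h\circ g-h$ is bounded on $F_l$. By Lemma \ref{lem:fix}, a finite-index subgroup of $\Lambda_l$ fixes every non-exceptional point of $F_l$. Choosing coset representatives, we obtain $C_1$ such that
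\[
\delta(y,gy)\leq C_1\qquad\text{for all $l$, all $g\in\Lambda_l$, and all non-exceptional $y\in F_l$.}
\]

Finally, choose $m+1$ large indices in $J$ whose times $t_j$ differ pairwise by more than $\log(RC_1)+1$. Then take $n$ large. Two of the resulting points, say $k_iP_n$ and $k_jP_n$, lie in the same fiber $F_l$. The element $k_jk_i^{-1}$ preserves $\Psi$ and takes the first point to the second, so it lies in $\Lambda_l$. Condition (c) gives $e^{|t_{n,j}-t_{n,i}|}\leq RC_1$, a contradiction.
\end{proof}

\subsection{Proofs of the theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is part of Proposition \ref{prop:func}. For the lower bound, choose $g\in\Gamma$ of minimal degree with $gP=Q$. Let $\gamma\colon[0,L]\to\cC$ be the geodesic from $H$ to $g^*H$, and put
\[
t_-=\log h(P),\qquad t_+=L-\log h(Q).
\]
Since $\deg g\asymp e^L$, we must bound $t_+-t_-$ from above. We may assume that it is positive. We check that $\gamma|_{[t_-,t_+]}$ and $P$ satisfy conditions (a)--(c) of Proposition \ref{prop:thick}, with $R$ independent of $P$ and $Q$.

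For (c), let $t\leq t'$ be thick times in $[0,L]$ with charts $k,k'$, and suppose that $s\in\Gamma$ takes $kP$ to $k'P$. Then $gk'^{-1}sk$ takes $P$ to $Q$. By the minimality of $g$ and by \eqref{eq:chart}, we have $e^L\ll e^{L-t'}(\deg s)\,e^t$. Thus
\begin{equation}\label{eq:min}
e^{t'-t}\ll\delta(kP,k'P).
\end{equation}

For (b), write $\gamma(t)=uH+v\,g^*H$, where
\[
0\leq u=\frac{\sinh(L-t)}{\sinh L}\leq e^{-t},\qquad 0\leq v=\frac{\sinh t}{\sinh L}\leq e^{t-L}.
\]
If $k$ is a chart at $\gamma(t)$, then $k_*\gamma(t)=u(k^{-1})^*H+v(gk^{-1})^*H$. Apply Proposition \ref{prop:func} at the point $kP$ to the automorphisms $k^{-1}$ and $gk^{-1}$, whose degrees are $O(e^t)$ and $O(e^{L-t})$. This gives
\begin{equation}\label{eq:convex}
h_{k_*\gamma(t)}(kP)=u\,h(P)+v\,h(Q)+O(1)\leq e^{t_--t}+e^{t-t_+}+O(1).
\end{equation}
The right side is bounded on $[t_-,t_+]$.

For (a), let $(t',t'')\subset[0,L]$ be an excursion. Choose charts at its ends as in Lemma \ref{lem:charts}. Combining \eqref{eq:min}, Proposition \ref{prop:cusp} and \eqref{eq:convex} gives
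\[
e^{t''-t'}\ll1+e^{t_--t'}+e^{t''-t_+}.
\]
So one of $t''-t'$, $t''-t_-$ and $t_+-t'$ is bounded above. In each case the intersection of the excursion with $[t_-,t_+]$ has bounded length. This proves (a), and Proposition \ref{prop:thick} now bounds $t_+-t_-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Let $\Gamma$ be the kernel of the action of $\Aut(X)$ on $N^1(X)/3N^1(X)$. It has finite index. By Minkowski's lemma, its elements of finite order act trivially on $N^1(X)$; in particular there are only finitely many of them.

Condition (1) implies (2) because $\deg g^n$ grows at least quadratically. Condition (2) implies (3) because an infinite stabilizer meets $\Gamma$ in an infinite group, which contains an element of infinite order.

Assume (3). Two elements of $\Gamma$ that agree at $P$ differ by an element of finite order, so they have the same degree. Hence $\delta_\Gamma(P,gP)=\deg g$ for $g\in\Gamma$, and Theorem \ref{thm:main} gives $\deg g\ll h(P)h(gP)$. Replacing $g$ by $\rho g$, with $\rho$ in a finite set of coset representatives, changes both sides by bounded factors. So the inequality holds on all of $\Aut(X)$, and it implies (1).
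\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:can}]
Write $H=a\nu_++b\nu_-+w$, where $a,b>0$ and $w$ is orthogonal to $\nu_\pm$. The map $f^*$ is an isometry of the definite space $\langle\nu_+,\nu_-\rangle^\perp$. So \eqref{eq:cocycle} gives $h_w(f^{\pm n}P)=O(n)$, with a constant depending on $f$ and $P$. Consequently, as $n\to\infty$,
\[
\lambda^{-n}h(f^nP)\to a\,\widehat h_f^+(P),\qquad
\lambda^{-n}h(f^{-n}P)\to b\,\widehat h_f^-(P),\qquad
\lambda^{-2n}\deg f^{2n}\to ab.
\]
The points $f^{-n}P$ satisfy the conditions of Corollary \ref{cor:free}. Their degrees are bounded independently of $f$ and $n$, since $\Aut(X)$ is defined over one number field. Hence $\deg f^{2n}\leq C\,h(f^{-n}P)\,h(f^nP)$, with $C$ independent of $f$, $P$ and $n$. Letting $n\to\infty$ proves the claim with $c=1/C$.
\end{proof}

\section{Random products of automorphisms: Theorem \ref{thm:random}}

Let $\Gamma_\mu$ be the group generated by the support of $\mu$. It need not be geometrically finite, and $P$ may be exceptional for it. We therefore apply Proposition \ref{prop:func} to $\Aut(X)$, and choose $d$ so that $X_d$ contains the $\Aut(X)$-orbit of $P$.

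\begin{proof}[Proof of Theorem \ref{thm:random}]
We have $1\leq h(g_nP)\ll h(P)\deg g_n$. This settles the case $\lambda_1(\mu)=1$. Assume that $\ell=\log\lambda_1(\mu)>0$. It remains to show that $\liminf h(g_nP)/\deg g_n>0$ almost surely.

We first recall why the classes $g_n^*H$ have a limiting direction. Write $g_n^*H=(\cosh r_n)H+(\sinh r_n)w_n$, with $w_n$ a unit vector in the definite space $H^\perp$. Almost surely $r_n=\ell n+o(n)$ and $\log\deg f_n=o(n)$. The identity
\[
\deg f_{n+1}=(g_n^*H,g_{n+1}^*H)=\cosh(r_{n+1}-r_n)+\tfrac12\sinh r_n\sinh r_{n+1}\,|w_{n+1}-w_n|^2
\]
shows that $w_n$ converges to some $w$, with $|w_n-w|\leq e^{-\ell n+o(n)}$. So $g_n^*H/\deg g_n$ converges to the isotropic nef class $\xi=H+w$, and
\begin{equation}\label{eq:horo}
(g_n^*H,\xi)=e^{-r_n}+\tfrac12\sinh r_n\,|w_n-w|^2\longrightarrow0.
\end{equation}

Suppose first that $\xi$ is almost surely constant. Then $\Gamma_\mu$ fixes the ray through $\xi$. By \eqref{eq:horo} it does not fix $\xi$ itself, so it contains an element $f$ with $\lambda_1(f)>1$. A discrete group of isometries that fixes a boundary point and contains a loxodromic element is virtually cyclic. So $\Gamma_\mu$ is geometrically finite by Lemma \ref{lem:gf}, and each of its elements of infinite order generates a subgroup of finite index. The orbit of $P$ under such a subgroup is still dense. Thus $P$ is not $\Gamma_\mu$-exceptional and has finite stabilizer in $\Gamma_\mu$, and Theorem \ref{thm:main} gives the claim.

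Now suppose that $\xi$ is not almost surely constant. Choose disjoint compact sets $U,U'$ of isotropic nef classes pairing to $1$ with $H$, each containing $\xi$ with probability at least some $\theta>0$. For $y\in\Gamma_\mu P$, put
\[
p(y)=\operatorname{Prob}\Bigl(\liminf_{n\to\infty}\frac{h(g_ny)}{\deg g_n}=0\Bigr).
\]
By Proposition \ref{prop:func}, this lower limit is at least $h_\xi(y)-C$, for a fixed constant $C$.

The set $U+U'$ is compact and consists of nef classes of positive square. By Lemma \ref{lem:pos} and Northcott's theorem, there is a proper closed subset $Z\subset X$ such that
\[
h_a(y)+h_{a'}(y)>2C\qquad\text{for all }y\in X_d\smallsetminus Z,\ a\in U,\ a'\in U'.
\]
For such $y$, either $h_a(y)>C$ for all $a\in U$, or $h_{a'}(y)>C$ for all $a'\in U'$. Hence $p(y)\leq1-\theta$ for every $y\in\Gamma_\mu P$ outside $Z$.

Dropping the first $m$ factors of $g_n$ changes its degree by a factor bounded independently of $n$. So $p(g_mP)$ is the conditional probability, given $f_1,\dots,f_m$, of the event defining $p(P)$. By L\'evy's zero-one law, $p(g_mP)\to1$ almost surely on this event. On this event, therefore, $g_mP\in Z$ for all large $m$ almost surely. We finish by showing that this has probability zero.

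Let $S$ be the monoid generated by the support of $\mu$, and put $Z_\infty=\bigcap_{s\in S}s^{-1}Z$. Each $s\in S$ maps $Z_\infty$ into itself, hence onto itself by Noetherianity. So $Z_\infty$ is $\Gamma_\mu$-invariant, and it cannot meet the dense orbit $\Gamma_\mu P$. Again by Noetherianity, finitely many $s$ suffice in the intersection. Hence there are $N\geq1$ and $\theta'>0$ such that, starting from any point of $\Gamma_\mu P$, the walk visits $X\smallsetminus Z$ within $N$ steps with probability at least $\theta'$. By the Markov property, it almost surely visits $X\smallsetminus Z$ infinitely often. Therefore $p(P)=0$.
\end{proof}

\end{document}
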